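\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\belt}{\operatorname{belt}}

\title{Counting cliques in $2$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to additive constants, the maximum number of cliques of each size and the maximum total number of cliques in an $n$-vertex $2$-planar graph. The answers are $10n$ for $K_3$ and $K_4$, $52n/9$ for $K_5$, $16n/9$ for $K_6$, and $296n/9$ in total. For $K_7$ the maximum is exactly $\lfloor (n-3)/4\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

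A graph is \emph{$k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge. Pach and T\'oth~\cite{PT} showed that a $2$-planar graph on $n\ge3$ vertices has at most $5n-10$ edges. We consider the corresponding problem for larger cliques.

For $1$-planar graphs this problem was solved by Gollin, Hendrey, Methuku, Tompkins and Zhang~\cite{GHMTZ}. They proposed $2$-planar graphs as the next case, and conjectured that for $n\ge7$ these have at most $(17n-49)/2$ triangles, the number obtained by pasting copies of $K_7$ along triangles. Li and Lian~\cite{LL} recently disproved this, using graphs with $5r+3$ vertices and $44r+1$ triangles. That raised the lower bound from about $8.5n$ to about $8.8n$ and left the maximum open for every clique size from three to seven.

We find the correct linear term for every size. Let $g_t(n)$ be the maximum number of copies of $K_t$ in an $n$-vertex $2$-planar graph. Let $g(n)$ be the maximum total number of cliques, including the empty one. Since $K_8$ is not $2$-planar~\cite{ABKS}, only $t\le7$ matters. Throughout, $n\ge3$.

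\begin{theorem}\label{thm:1}
We have $g_3(n)\le10n-22$ and $g_4(n)\le10n-21$. If $n\equiv2\pmod 6$, then $g_3(n)\ge10n-36$ and $g_4(n)\ge10n-39$.
\end{theorem}

\begin{theorem}\label{thm:2}
We have $g_5(n)\le\frac{52}{9}(n-2)$, $g_6(n)\le\frac{16}{9}(n-2)$ and $g_7(n)=\lfloor(n-3)/4\rfloor$. If $n\equiv3\pmod 9$, then $g_5(n)\ge\frac{52}{9}(n-3)$ and $g_6(n)\ge\frac{16}{9}(n-3)$.
\end{theorem}

\begin{theorem}\label{thm:3}
We have $g(n)\le\frac{296}{9}(n-2)$. If $n\equiv3\pmod 9$, then $g(n)\ge\frac{296}{9}(n-3)+8$.
\end{theorem}

These functions are non-decreasing, so each is determined up to an additive constant for all $n$; see Table~\ref{tab:results}. We do not determine the constants, except for $K_7$. The proof for triangles uses no computation. The other upper bounds use one published computer-assisted result, the list of $2$-planar drawings of $K_7$ in~\cite{ABKS}.

\begin{table}[ht]
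\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&$K_3$&$K_4$&$K_5$&$K_6$&$K_7$&all cliques\\\hline
planar \cite{HS,AC,Wood}&$3$&$1$&$0$&$0$&$0$&$8$\\
$1$-planar \cite{GHMTZ}&$19/3$&$5$&$2$&$1/3$&$0$&$56/3$\\
$2$-planar&$10$&$10$&$52/9$&$16/9$&$1/4$&$296/9$\\\hline
\end{tabular}
\medskip
\caption{In each case the maximum is $cn+O(1)$, with $c$ as shown.}
\label{tab:results}
\end{table}

\subsection{Related extremal results}
Cliques in planar graphs were counted by Hakimi and Schmeichel~\cite{HS}, Alon and Caro~\cite{AC} and Wood~\cite{Wood}. Dujmovi\'c \emph{et al.}~\cite{DFJSW} treated other surfaces, using edge contractions. Among $1$-planar graphs, Li and Lian~\cite{LL} settled the case of graphs with $4n-8$ edges, and Huang and Zhang~\cite{HZ} the $7$-connected case. Bekos, Kaufmann and Raftopoulou~\cite{BKR} showed that the $2$-planar graphs with $5n-10$ edges consist of pentagonal faces with five chords each. Such faces also dominate our constructions.

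We take two ideas from~\cite{GHMTZ}: pasting drawings along facial triangles, and deleting crossed edges that lie in few triangles. The belts of Section~\ref{sec:frames} are a case of the ``hamantasch'' cliques in the map graphs of Chen, Grigni and Papadimitriou~\cite{CGP}.

\subsection{Overview of the proofs}
We attach to a drawing a parameter $\nu\le2n-4$, a slightly discounted count of its crossings. We show that a $K_7$-free graph exceeds the planar clique bounds by at most a fixed multiple of $\nu$. Deleting crossed edges reduces this to drawings whose uncrossed edges form a $3$-connected graph, and these are handled by contracting edges. Copies of $K_7$ are then removed one at a time. Finally, Euler's formula limits how large $\nu$ and the number of copies of $K_7$ can be simultaneously.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:constr} proves the lower bounds. Section~\ref{sec:frames} introduces $\nu$ and treats the $3$-connected case. Section~\ref{sec:nok7} deals with $K_7$-free graphs, and Section~\ref{sec:main} completes the proofs. Section~\ref{sec:concl} contains open questions.

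\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Graphs are simple unless stated otherwise. We write $N_t(G)$ for the number of copies of $K_t$ in $G$. The \emph{link} $L$ of an edge is the subgraph induced by the common neighbours of its ends, so the edge lies in $N_{t-2}(L)$ copies of $K_t$.

For $2\le t\le7$ put
\[
P_t(n)=\binom3t+\binom3{t-1}(n-3),\quad \alpha_t=\binom3{t-2},\quad \beta_t=\binom3{t-3},\quad \rho_t=\alpha_t+\tfrac12\beta_t .
\]
Thus $P_2(n)=3n-6$, $P_3(n)=3n-8$, $P_4(n)=n-3$, and $P_t(n)=0$ for $t\ge5$. We list values for $t=2,\dots,7$ as vectors and compare them coordinatewise. We need $\rho$ and one further vector:
\[
\rho=(1,\tfrac72,\tfrac92,\tfrac52,\tfrac12,0),\qquad
\sigma=(-1,-\tfrac52,-\tfrac12,\tfrac72,\tfrac72,1).
\]
If $n_1+n_2=n+2$, then
\begin{equation}\label{eq:P}
P_t(n_1)+P_t(n_2)-\binom2t=P_t(n)-\binom2{t-2}.
\end{equation}
In particular $P_t(n_1)+P_t(n_2)\le P_t(n)$.

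\subsection{Drawings}
A \emph{drawing} is a drawing on the sphere in which each edge is crossed at most twice and any two edges have at most one point in common. Every $2$-planar graph has one~\cite[Lemma~1.1]{PRTT}. The \emph{cells} are the components of the complement of the drawing. A triangle of uncrossed edges that bounds a cell is \emph{facial}. The \emph{skeleton} is the spanning plane subgraph formed by the uncrossed edges. A \emph{chord} of a face is an edge drawn inside it between two non-consecutive vertices of its boundary.

\subsection{Known results}
In a $3$-connected plane graph, two faces meet in at most a vertex or an edge, and the dual is simple. Every $3$-connected graph on at least five vertices has an edge whose contraction is $3$-connected~\cite{Tutte}.

We use two drawings of $K_7$, whose skeletons appear in Figure~\ref{fig:skeletons}.

\emph{Type I.} The faces of the skeleton are the pentagons $aucbv$ and $auc'b'v$, the quadrilateral $bcc'b'$, and the triangles $ucc'$ and $vbb'$. The first pentagon contains all five chords, and the second contains all chords except $uv$. The quadrilateral contains the two \emph{diagonals} $e=bc'$ and $f=cb'$. This is the drawing used in~\cite{GHMTZ}.

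\emph{Type II.} The faces of the skeleton are the triangle $q_1q_2q_3$ and the pentagons $oa_iq_iq_{i+1}a_{i+1}$ for $i\in\mathbb Z_3$. The $i$th pentagon contains all chords except $oq_{i+1}$.

These two drawings are not isomorphic, so they are the ones in the following theorem.

\begin{theorem}[{\cite[Section~4]{ABKS}}]\label{thm:ABKS}
Up to relabelling and homeomorphisms of the sphere, $K_7$ has exactly two drawings. The graph $K_8$ has none.
\end{theorem}

\begin{figure}[ht]
\centering
\tikzset{v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=13pt,font=\scriptsize}}
\begin{tikzpicture}[scale=1.1]
\node[v](u)at(90:2){$u$};\node[v](c)at(210:2){$c$};\node[v](d)at(330:2){$c'$};
\node[v](v)at(90:.6){$v$};\node[v](b)at(210:.6){$b$};\node[v](g)at(330:.6){$b'$};
\node[v](a)at(90:1.25){$a$};
\draw(u)--(c)--(d)--(u)--(a)--(v)--(b)--(g)--(v) (b)--(c) (g)--(d);
\end{tikzpicture}\quad
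\begin{tikzpicture}[scale=1.1]
\node[v](o)at(0,0){$o$};
\foreach\i/\t in{1/90,2/210,3/330}{
\node[v](a\i)at(\t:1){$a_\i$};\node[v](q\i)at(\t:2){$q_\i$};\draw(o)--(a\i)--(q\i);}
\draw(q1)--(q2)--(q3)--(q1);
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=1.1]
\node[v](x1)at(90:2){$x_1$};\node[v](x2)at(210:2){$x_2$};\node[v](y2)at(330:2){$y_2$};
\node[v](x0)at(90:.55){$x_0$};\node[v](x4)at(210:.55){$x_4$};\node[v](y4)at(330:.55){$y_4$};
\node[v](x3)at(210:1.25){$x_3$};\node[v](y3)at(330:1.25){$y_3$};
\draw(x1)--(x2)--(y2)--(x1)--(x0)--(x4)--(y4)--(x0) (x2)--(x3)--(x4) (y2)--(y3)--(y4) (x3)--(y3);
\end{tikzpicture}
\caption{The skeletons of the drawings of $K_7$ of types I and II, and of the graph $B$.}
\label{fig:skeletons}
\end{figure}

\section{Constructing graphs with many cliques}\label{sec:constr}

To \emph{stitch} two drawings, as in~\cite{GHMTZ}, identify a facial triangle of one with a facial triangle of the other, placing them on opposite sides of it. We need a second operation, which creates new cliques.

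A \emph{port} $(x,y,z;r,s)$ consists of a facial triangle $xyz$ and a face $yzrs$ of the skeleton containing exactly its two diagonals, where $x$ is adjacent to $r$ and $s$. Suppose that drawings of $G$ and $G'$ have ports $(x,y,z;r,s)$ and $(x',y',z';r',s')$. Identify $x'$ with $y$ and $y'$ with $x$. Take a plane $K_4$ on $x,y,z,z'$, and stitch $G$ into its face $xyz$ and $G'$ into its face $xyz'$. Now add the edges $z'r,z's$ across $yz$, and the edges $zr',zs'$ across $xz'$. Each remaining face of the $K_4$ has merged with a quadrilateral to form a pentagon with five chords. So we obtain a drawing on $|V(G)|+|V(G')|-2$ vertices, which we call the \emph{splice}.

In the splice, $\{x,y,z,r,s,z'\}$ and $\{x',y',z',r',s',z\}$ are cliques. Together they contain
\[
2\binom5{t-1}-\binom2{t-1}-\binom3{t-1}
\]
copies of $K_t$ that lie in neither $G$ nor $G'$. This number is $16,19,10,2$ for $t=3,4,5,6$. There are $52$ such cliques in all, while $G$ and $G'$ share four cliques.

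\begin{proof}[Proof of the lower bounds]
Let $B$ be obtained from the third plane graph in Figure~\ref{fig:skeletons} by adding all chords of its two pentagons and two quadrilaterals. Then $B$ is $K_8$ minus the edges $x_2y_4$ and $x_4y_2$, so $N_3(B)=44$ and $N_4(B)=41$. It has the two ports $(x_1,x_2,y_2;y_3,x_3)$ and $(x_0,x_4,y_4;y_3,x_3)$, and splicing at one leaves the other intact. Splicing $j$ copies of $B$ in a row gives $n=6j+2$ vertices, at least $44j+16(j-1)=10n-36$ triangles, and at least $41j+19(j-1)=10n-39$ copies of $K_4$.

The drawing of type I has the port $(u,c,c';b',b)$. The splice of two such drawings has $12$ vertices and two facial triangles. It has at least $52$ copies of $K_5$, $16$ copies of $K_6$, and $2\cdot128-4+52=304$ cliques. Stitching $j$ copies of it in a row gives $9j+3$ vertices, $52j$ copies of $K_5$, $16j$ copies of $K_6$ and $296j+8$ cliques.

Finally, stitching drawings of type I gives $g_7(n)\ge\lfloor(n-3)/4\rfloor$.
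\end{proof}

\section{Frames and skeletons}\label{sec:frames}

\subsection{Frames}
Consider the graph whose vertices are the crossed edges of a drawing $D$, two being adjacent if they cross. Its components are paths and cycles, which we call \emph{chains}. Let $\cro(C)$ be the number of crossings in a chain $C$.

Take a thin closed neighbourhood of the edges of $C$ that has their $2|C|$ ends on its boundary. Regarding different ends as different points, this is a disc if $C$ is a path and an annulus if $C$ is a cycle. The boundary arcs between consecutive ends are \emph{gaps}. Fill in every gap that is a loop bounding a disc with no vertex inside, thereby merging two ends. Also fill in any boundary circle that carries no end. The result is the \emph{frame} of $C$. The remaining gaps are its \emph{sides}, and they meet at its \emph{corners}. A vertex may appear at several corners.

No edge enters a disc bounded by a circle without ends. By drawing the components of the graph side by side, we may and do assume that such discs contain no vertices. This persists when we delete vertices or edges or insert uncrossed edges. So frames have disjoint interiors, which meet no other part of $D$.

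If the frame has $s$ sides, put $\omega(C)=s-2$ when it is a disc, and $\omega(C)=s$ when it is an annulus.

\begin{lemma}\label{lem:frames}
Let $D$ be a drawing on $n\ge3$ vertices and let $C$ be a chain.
\begin{enumerate}
\item[(i)] Each corner carries one or two ends.
\item[(ii)] If $C$ is a path, then $\omega(C)\ge\cro(C)$, and $\omega(C)=2$ when $\cro(C)=1$. If $C$ is a cycle, then $\omega(C)\ge\max\{\cro(C)-2,3\}$. If the frame is an annulus, then $\omega(C)\ge\cro(C)$.
\item[(iii)] Suppose that $C$ is a cycle whose frame is a disc. An arc in the frame between two corners separates the ends of at most two edges of $C$. If $\omega(C)=\cro(C)-2$, then $C$ consists of the edges $x_{i-1}x_{i+1}$, where the $x_i$ are the corners in cyclic order. In that case the arc separates the ends of no edge, or of two edges that do not cross.
\item[(iv)] Summing over all chains, $\sum_C\omega(C)\le2n-4$.
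\end{enumerate}
\end{lemma}

\begin{proof}
Assign each end to the first crossing met along its edge. The ends assigned to one crossing are consecutive on the boundary. There are two of them in general, three at the first and last crossing of a path, and four if $\cro(C)=1$. Two consecutive ones belong to crossing edges, so they are at different vertices and the gap between them is a side. Every end is next to such a side, which proves (i). There are $\cro(C)$ such sides for a cycle, $\cro(C)+2$ for a path with $\cro(C)\ge2$, and four if $\cro(C)=1$.

Let $C=e_1\dots e_m$ be a cycle whose frame is a disc. Denote by $e_{i+1}^-$ and $e_i^+$ the ends assigned to the crossing of $e_i$ and $e_{i+1}$. The ends occur in the order $\dots,e_{i+1}^-,e_i^+,e_{i+2}^-,e_{i+1}^+,\dots$, and only the gaps $e_i^+e_{i+2}^-$ can be filled. So each corner lies strictly between $e_j^-$ and $e_j^+$ for exactly one $j$, and (iii) follows. If $m=3$, no gap is filled, because $e_i$ crosses $e_{i+2}$. If $m=4$, not all four are filled, because the graph is simple. This completes (ii).

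The sides form a plane multigraph on all $n$ vertices, and the frames are among its faces. For a face of length $\ell$ and Euler characteristic $\chi$, consider $\ell-2\chi$. By Euler's formula these numbers sum to $2n-4$. The frame of $C$ contributes $\omega(C)$. A negative term could only come from a disc bounded by a single loop, and such discs have been filled. This proves (iv).
\end{proof}

Define
\[
\nu(C)=\min\{\cro(C),\omega(C)\},\qquad \nu(D)=\sum_C\nu(C)\le2n-4 .
\]
Thus $\nu(C)=\cro(C)$ unless $C$ is a cycle whose frame is a disc. A chain that loses an edge breaks into paths, which gives the following rule.
\begin{equation}\label{eq:drop}
\parbox{0.85\textwidth}{Deleting a set $X$ of edges lowers $\nu$ by the number of crossings on edges of $X$, less $\cro(C)-\nu(C)\le2$ for each cycle $C$ that meets $X$.}
\end{equation}
In particular, deleting edges never increases $\nu$. Neither does deleting vertices or inserting uncrossed edges.

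\begin{lemma}\label{lem:split}
Suppose that $G$ is the union of induced subgraphs $G_1,G_2$ having exactly two vertices $u,v$ in common. If $D$ is a drawing of $G$ with restrictions $D_1,D_2$, then $\nu(D_1)+\nu(D_2)\le\nu(D)$.
\end{lemma}

\begin{proof}
No crossing occurs in both $D_1$ and $D_2$. So it suffices to show that a cycle $C$ contained in neither of them loses at least $\cro(C)-\nu(C)$ crossings. Going round $C$, we pass at least twice between edges lying only in $G_1$ and edges lying only in $G_2$. Each passage loses a crossing unless it goes through the edge $uv$, so at least one crossing is lost. If $\nu(C)=\cro(C)-2$ and $uv\in C$, then the two edges crossing $uv$ have a common end outside $\{u,v\}$. So in that case no passage goes through $uv$.
\end{proof}

\subsection{Three-connected skeletons}
A \emph{chorded graph} is a pair $(M,H)$, where $M$ is a $3$-connected plane graph and $H$ is obtained by adding chords to its faces, each crossing at most two others. Here two chords of a face cross exactly when their ends alternate. Since $M$ is $3$-connected,
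\begin{equation}\label{eq:star}
\text{two adjacent vertices on a face $F$ are joined by a side or a chord of $F$.}
\end{equation}
Let $\cro(F)$ be the number of crossings in $F$, and let $\tau(F)$ be the least number of chords whose deletion removes them all.

A \emph{belt} is a set of three disjoint edges of $M$ that form a triangle in the dual and whose six ends form a clique in $H$. A belt is an edge cut of $M$ passing through three faces. Let $\belt(H)$ be the number of belts. As the dual is simple and plane, two belts share at most one edge and do not cross.

\begin{proposition}\label{prop:3conn}
For every chorded graph $(M,H)$ on $n$ vertices and $2\le t\le7$,
\[
N_t(H)\le P_t(n)+\alpha_t\sum_F\tau(F)+\beta_t\Bigl(\belt(H)+\sum_F\lfloor\cro(F)/3\rfloor\Bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $n$. Equality holds for $M=K_4$. Otherwise choose an edge $ab$ such that $M/ab$ is $3$-connected. Let $m$ be the new vertex, $F$ and $F'$ the faces at $ab$, and $L$ the link of $ab$ in $H$. A vertex of $L$ outside $F\cup F'$ would form a $3$-cut of $M$ with $a$ and $b$, so there is none. Let $x_1,\dots,x_p$ and $y_1,\dots,y_q$ be the vertices of $L$ on $F$ and on $F'$, in order from $a$ to $b$.

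\smallskip\noindent\emph{The faces $F$ and $F'$.}
The edges $ax_j$ and $bx_i$ cross when $i<j$, so $p\le3$. If two chords cross after the contraction, then any two of their preimages crossed before. Hence $(M/ab,H/ab)$ is a chorded graph, and $\cro(F)$ drops by at least $\binom p2$. So $\lfloor\cro(F)/3\rfloor$ drops by at least $\binom p3$.

Let $Z$ be a smallest set of chords meeting all crossings of $F$. For all but at most one $i$, the set $Z$ contains $ax_i$ or $bx_i$. The chords whose preimages all lie in $Z$ meet all crossings after the contraction, so $\tau(F)$ drops by at least $p-1$. The same holds for $F'$. If $p$ or $q$ is $0$, we replace it by $1$ and add an isolated vertex to $L$; these estimates remain true.

\smallskip\noindent\emph{The link.}
Let $X$ be the bipartite graph formed by the edges $x_iy_j$, and let $d$ be its number of $4$-cycles. Two edges $x_iy_l$ and $x_ky_j$ with $i<k$ and $j<l$ must cross, so they are chords of a third face. That face meets $F$ in the edge $x_ix_k$ and $F'$ in the edge $y_jy_l$. Thus $k=i+1$ and $l=j+1$. It follows that $X$ has no $K_{2,3}$, and that its $4$-cycles give $d$ different belts containing $ab$.

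An induced $6$-cycle of $X$ would have to omit $x_1y_3$ and $x_3y_1$, and so also $x_2y_2$. Its two crossing pairs would then lie in two faces both containing $x_2$ and $y_2$, making $x_2y_2$ an edge of $M$. So there is no induced $6$-cycle. The $4$-cycles therefore generate the cycle space, and $|E(X)|\le p+q-1+d$.

Put $h=p+q-2$ and $\pi=\binom p3+\binom q3$, so that $\binom p2+\binom q2=h+\pi$. A pair on one side of $X$ has at most one common neighbour, unless it lies in a $4$-cycle, when it has two. Hence
\[
N_1(L)=h+2,\quad N_2(L)\le2h+1+\pi+d,\quad N_3(L)\le h+2\pi+2d,\quad N_4(L)\le\pi+d,
\]
and $N_5(L)=0$. These bounds are the coefficients of $(1+\xi)^2(1+h\xi+(\pi+d)\xi^2)$. Call a clique of $H/ab$ \emph{new} if it is not the image of a clique of $H$ of the same size, and let $R_t$ count the new copies of $K_t$. Then
\begin{equation}\label{eq:contract}
\begin{split}
N_t(H)-N_t(H/ab)&=N_{t-1}(L)+N_{t-2}(L)-R_t\\
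&\le\tbinom3{t-1}+\alpha_th+\beta_t(\pi+d)-R_t .
\end{split}
\end{equation}

\smallskip\noindent\emph{The belts.}
Consider a belt of $H/ab$ with vertex set $Y$. If $m\notin Y$, it is also a belt of $H$. Otherwise write its edges as $mx=F_1\cap F_2$, $yy'=F_1\cap F_3$ and $zz'=F_2\cap F_3$, where the belt separates $x,y,z$ from $m,y',z'$. The only face containing $m$ and $y$ is $F_1$. So if $a$ or $b$ is adjacent to $y$, then it lies on $F_1$ in $M$. The same holds for $z$ and $F_2$. Consequently, if $Y$ is not a new clique, then the belt comes from a belt of $H$ not containing $ab$. Writing $r$ for the number of belts whose vertex set is new, we get
\[
\belt(H/ab)\le\belt(H)-d+r .
\]
By \eqref{eq:contract} and induction, it remains to prove that $R_t\ge\beta_tr$.

Suppose that $Y$ is new. The vertices $a,b,x$ cannot all lie on both $F_1$ and $F_2$, so by symmetry assume $a\notin F_2$. Then $z$ is not adjacent to $a$. By \eqref{eq:star} for $H/ab$, the vertex $b$ is adjacent to $x$, $z$ and $z'$. So $b$ is not adjacent to both $y$ and $y'$. If $b$ is not adjacent to $y$, put $w=y$. Otherwise put $w=y'$; in this case $b\in F_1$, and $a\in F_1$ by \eqref{eq:star} applied to $my'$. Assign to the belt the $\beta_t$ sets of size $t$ between $T=\{m,w,z\}$ and $Y$. They are all new cliques.

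Suppose that some clique is assigned to two belts, with triples $T_i=\{m,w_i,z_i\}$ for $i=1,2$. Since the belts do not cross, they divide the vertices into parts $A_1,W,A_2$, where the $i$th belt separates $A_i$ from the rest. A vertex of both belts that is not in $W$ is an end of a common edge. Each $T_i$ lies in both belts and has just one vertex on each edge of the $i$th. So it has at most one vertex outside $W$.

If $m\in A_1$, then $z_2\in A_2$, a contradiction; likewise $m\notin A_2$. So $m\in W$, $z_i\in A_i$ and $w_i\in W$. Thus both belts are in the case $w=y'$, and $zz'$ is their common edge. They have the same faces $F_2$ and $F_3$. Also $w_1=w_2$, as the first belt has only one vertex of $W$ on $F_3$ outside the common edge. Their faces $F_1$ are different, yet in $M$ both contain $a$, $b$ and $w_1$. This is impossible.
\end{proof}

\section{Bounding the number of cliques in $2$-planar graphs excluding $K_7$}\label{sec:nok7}

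\begin{lemma}\label{lem:small}
Let $I,S,O$ partition $V(G)$ with $|S|\le2$, and let $X$ be the set of edges between $I$ and $O$. Suppose that $|X|\le4$, and that $t\le3$ or $G$ is $K_7$-free. Then at most $\rho_t|X|$ copies of $K_t$ use an edge of $X$.
\end{lemma}

\begin{proof}
If an edge of $X$ is adjacent to $j$ others, then its link has at most $j+2$ vertices. Suppose that $X$ is not a star with four edges. Then we can delete its edges one by one so that, from last to first, their links have at most $2,3,4,4$ vertices. For $|X|=1,2,3,4$ this destroys at most
\[
(1,2,1,0,0,0),\quad(2,5,4,1,0,0),\quad(3,9,10,5,1,0),\quad(4,13,16,9,2,0)
\]
cliques, and each vector is at most $\rho|X|$.

If $X$ is a star with four edges, then the cliques in question contain its centre and lie within seven vertices. There are $4$ for $t=2$ and at most $14$ for $t=3$. If the seven vertices do not form a clique, there are at most $16,9,2,0$ for $t=4,5,6,7$.
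\end{proof}

\begin{proposition}\label{prop:free}
Let $D$ be a drawing of a graph $H$ on $n\ge3$ vertices, and let $G$ be a spanning subgraph of $H$. If $2\le t\le7$, and $t\le3$ or $G$ is $K_7$-free, then
\[
N_t(G)\le P_t(n)+\rho_t\nu(D).
\]
\end{proposition}

\begin{proof}
Choose a counterexample with $n$ minimum, then with the fewest crossings, and then with $|E(H)|$ maximum. Clearly $n\ge4$. Adjacency and links refer to $H$.

By Lemma~\ref{lem:split} and \eqref{eq:P}, $H$ is $3$-connected. Any two vertices on the boundary of a cell are joined by an uncrossed edge, since otherwise we could insert or redraw that edge inside the cell. Moreover, there is no non-empty set of crossed edges whose deletion lowers $\nu$ by some $j$ and destroys at most $\rho_tj$ copies of $K_t$ in $G$. We use this in two ways.

First, call an edge \emph{light} if its link has at most four vertices, or five vertices and at most eight edges. A light edge lies in at most $(1,5,8,5,1,0)\le2\rho$ cliques. Hence
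\begin{equation}\label{eq:light}
\text{no light edge has two crossings and lies in a chain with $\nu(C)=\cro(C)$.}
\end{equation}

Second, let $\gamma$ be a simple closed curve with vertices on both sides. Suppose that it is a single arc in a frame between two corners at the same vertex. Alternatively, once we know that no vertex is repeated on a frame, it may consist of two arcs between two vertices, in different frames or cells. Let $X$ be the set of edges joining the two sides. Then $X\neq\emptyset$ by $3$-connectivity, and we claim that
\begin{equation}\label{eq:five}
|X|\ge5 .
\end{equation}
By Lemma~\ref{lem:small}, it suffices to show that deleting $X$ lowers $\nu$ by at least $|X|$. Let $C$ be a chain meeting $X$. The edges at a corner on $\gamma$ are not in $X$. So $X\cap C$ carries at least $|X\cap C|$ crossings, and at least one more if $C$ is a cycle. By \eqref{eq:drop}, this is enough unless $\nu(C)=\cro(C)-2$. In that case Lemma~\ref{lem:frames}(iii) shows that $X\cap C$ consists of two edges carrying four crossings. (The edge $x_{i-1}x_{i+1}$ avoids the vertex at $x_i$, because it crosses an edge ending there.) This proves \eqref{eq:five}.

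\begin{claim}
No vertex appears at two corners of a frame, and every frame is a disc.
\end{claim}

Suppose that edges $e_i$ and $e_j$ of a chain $C$ end at the same vertex in different corners. Choose them at minimum distance in $C$, with $e_i,e_{i+1},\dots,e_j$ a shortest path. Join the two corners by an arc running alongside these edges, forming a closed curve $\gamma$. Each side of $\gamma$ contains a vertex, since otherwise the gaps between the two corners on that side would have been filled. So $|X|\ge5$, and $\nu(C)=\cro(C)$ by Lemma~\ref{lem:frames}(iii).

Since $X\subseteq\{e_{i-1},\dots,e_{j+1}\}\setminus\{e_i,e_j\}$, some $e_k\in X$ has $i+1<k<j-1$. Its distance to every other edge of $X$ is less than $j-i$. So any edge of $X$ adjacent to $e_k$ shares a corner with it, and there are at most two of these. The link of $e_k$ thus has at most three vertices, contradicting \eqref{eq:light}.

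If a frame is an annulus, consider a closed curve in it separating its two boundary circles. Some edge joins the two sides, and it is adjacent to at most two other such edges. It is light, again contradicting \eqref{eq:light}. This proves the claim.

\smallskip
Let $M$ be the skeleton. The ends of each side of a frame are joined by an edge of $M$. By $3$-connectivity, the side and this edge bound a disc containing no vertex. We may therefore take the frames to be faces of $M$. The other faces of $M$ are cells, and are bounded by cycles because $H$ is $2$-connected. Hence $M$ is $2$-connected. Each vertex of a frame is incident with one or two of its chords.

\begin{claim}
$M$ is $3$-connected.
\end{claim}

Otherwise there is a closed curve through two vertices $u,v$ and two faces $F,F'$ with vertices on both sides. Choose it, and an \emph{inner} side, so that the number of inner vertices is minimum. Call the vertices on the other side \emph{outer}. The set $X$ of edges joining the sides consists of chords of $F$ and $F'$. By \eqref{eq:five}, we may assume that the set $X_F$ of those in $F$ has at least three members. So the chain of $F$ is a path.

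No inner vertex $w$ lies on both $F$ and $F'$. Otherwise minimality, applied to $u,w$ and to $w,v$, would show that $w$ is the only inner vertex, giving $|X|\le4$. Next, let $x$ be an inner vertex on $F$.
\begin{equation}\label{eq:inner}
\parbox{0.85\textwidth}{Every neighbour of $x$ on $F$ is joined to $x$ by a side or chord of $F$, and every outer neighbour of $x$ is joined to it by a chord of $F$.}
\end{equation}
The second part holds because $x\notin F'$. If the first failed for a neighbour $y$, then $y$ would not be outer. So $x$ and $y$ would be non-consecutive on $F$ and would both lie on a face on the inner side. A curve through these two faces would contradict minimality. The statement \eqref{eq:inner} also holds for $F'$.

We choose an edge $ab\in X_F$ with two crossings whose inner end $a$ is not adjacent to both $u$ and $v$. Some edge $ab\in X_F$ has two crossings, since a path has only two end edges. Suppose that $a$ is adjacent to $u$ and $v$. Not both $au$ and $av$ are chords, as $ab$ is one. Not both are sides, as $|X_F|\ge3$. Say that $au$ is a side and $av$ is a chord. Every other edge of $X_F$ crosses $av$, so there are exactly two others. The chain also contains $ab$, so one of these two has a second crossing. Its inner end is not adjacent to $u$, since such a chord would be a third edge crossing $av$. We take this edge instead.

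We show that $ab$ is light. By \eqref{eq:inner}, a vertex of its link is either one of at most three other neighbours of $a$ on $F$, or one of at most two inner vertices joined to $b$ by a chord of $F'$. Suppose that all five occur. Call the first three $a^-,a^+,c$, where $aa^-,aa^+$ are sides and $ac$ is a chord, and call the last two $y_1,y_2$.

At most one of $a^-,a^+,c$ is inner, because $b$ has only one further chord in $F$. At most one is in $\{u,v\}$, and $a^-,a^+$ are not outer. So we may assume that $a^-=u$, that $a^+$ is inner, and that $c$ is outer. Now $a^+b$ is a chord of $F$, and $a^+u$ and $a^+c$ would both be chords of $F$ too. So one of them is missing. Similarly, some $y_i$ is not next to $u$ on $F'$, and one of $y_iu$ and $y_ic$ is missing. Thus $ab$ is light, contradicting \eqref{eq:light}. This proves the claim.

\smallskip
Now $(M,H)$ is a chorded graph in which each face $F$ holds at most one chain. Write $\nu(F)$ for the value of that chain, or $0$ if there is none. By Lemma~\ref{lem:frames}(ii), we have $\tau(F)\le\nu(F)$ and
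\[
\delta(F):=\tfrac12\nu(F)-\lfloor\cro(F)/3\rfloor\ge0 .
\]
By Proposition~\ref{prop:3conn}, the next claim gives $N_t(H)\le P_t(n)+\rho_t\nu(D)$, the final contradiction.

\begin{claim}
$\belt(H)\le\sum_F\delta(F)$.
\end{claim}

Let a belt pass through $F$. Its two edges on $F$ span a $K_4$, drawn as a quadrilateral with two crossing diagonals. Any other chord that enters this quadrilateral crosses one of its other two sides and one diagonal, and has no further crossing. Each diagonal is crossed by at most one such chord. So the chain of $F$ is a path with two, four or six edges, or a cycle with five. If it is a path with four edges, then $F$ is a pentagon.

A chord is a diagonal for at most one belt, since two such belts would cross. The four kinds of chain thus allow at most $1,2,3,2$ belts, respectively. The values of $\delta(F)$ are $\frac12,\frac12,\frac32$ and at least $\frac12$. In the last case $\delta(F)\ge1$ unless $F$ is a pentagon. So each face can pay $\frac12$ to each of its belts, except for a pentagon in two belts, which can pay $\frac14$ to each.

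The two belts of such a pentagon share one of its sides, because they do not cross. Suppose that all three faces $F_1,F_2,F_3$ of a belt are such pentagons. The second belt of $F_3$ shares a side with the first, so it passes through $F_1$, say. It is then also the second belt of $F_1$. The second belt of $F_2$ likewise passes through $F_1$ or $F_3$, so it is this same belt. But two different belts cannot have the same three faces. Hence every belt receives at least $\frac12+\frac14+\frac14=1$.
\end{proof}

Taking $t=3$ already gives $g_3(n)\le3n-8+\frac72(2n-4)=10n-22$.

\section{Maximising cliques in $2$-planar graphs}\label{sec:main}

\subsection{Copies of $K_7$}
Let $K$ be a copy of $K_7$ in a drawing of $G$. By Theorem~\ref{thm:ABKS}, it has type I or II, and we label it as in Section~\ref{sec:prelim}. An edge crossed twice within $K$ is crossed by no other edge of $G$. In type I this applies to $ub,vc,ub',vc'$ and $uv$. In type II it applies to $oq_i$ and $a_iq_{i+1}$. We use these edges to form separating curves.

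Call $a$, or each $a_i$, a \emph{centre}. In type I, parts of $ub,vc,vc',ub'$ form a closed curve through $u$ and $v$ that separates $a$ from $b,c,b',c'$. In type II, the edge $oq_i$ and parts of $a_{i-1}q_i$ and $oq_{i-1}$ form a closed curve through $o$ and $q_i$ that separates $a_i$ from the other four vertices. In both cases the only edges of $G$ joining the two sides are four edges of $K$ at the centre, which we call \emph{spokes}. In particular, every clique containing a spoke lies in $K$.

Now let $K$ have type I. A \emph{guard} of a diagonal $e$ or $f$ is an edge outside $K$ that crosses it. Each diagonal has at most one guard. Let $\gamma_c$ be the closed curve that runs from $b$ along $e$ to $c'$, along $c'v$ to its crossing with $ub'$, along $ub'$ to $u$, and along $ub$ to $b$. It separates $c$ from $a,v,b'$. The only edges joining its sides are $ca$, $cv$, $cb'$ and possibly the guard of $e$. The symmetries $(u\,v)(b\,c)(b'\,c')$ and $(b\,b')(c\,c')$ give corresponding curves $\gamma_b,\gamma_{b'},\gamma_{c'}$.

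\begin{lemma}\label{lem:K7}
Let $K$ be a copy of $K_7$.
\begin{enumerate}
\item[(i)] The link of a guard of $K$ has at most four vertices, and at most three if the other diagonal has no guard. In particular, a guard lies in no $K_7$.
\item[(ii)] An edge crossed within $K$ lies in no other $K_7$, except possibly for $uv$ or $oq_i$. These edges are not crossed within any other $K_7$.
\item[(iii)] If an edge is a guard of two different copies of $K_7$, then its link has at most two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $zz'$ be a guard of $e$. It has an end $z\notin K$. It crosses each of $\gamma_c$ and $\gamma_{b'}$ exactly once, so by symmetry we may assume that $z$ is on the same side of $\gamma_c$ as $c$. The end $z'$ is not $b$ or $c'$, and $\gamma_{b'}$ shows that it is not $u$. So $z'$ is on the other side of $\gamma_c$. A common neighbour of $z$ and $z'$ either lies on $\gamma_c$, or is joined to $z'$ by an edge of $K$ across $\gamma_c$. Hence
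\begin{equation}\label{eq:guard}
\text{the link of $zz'$ lies in $\{b,c,c',u\}$, and contains $c$ only if $z'\in K$.}
\end{equation}
If $f$ has no guard, then $\gamma_b$ shows that $z$ is not adjacent both to $b$ and to one of $c',u$.

(ii) Let $K'$ be another copy. It contains no spoke of $K$. This settles type II, since the crossed edges there are the spokes and the edges $oq_i$, which are crossed only by spokes. In type I, the edge $uv$ is also crossed only by spokes. If $K'$ contained $cv$ or $cb'$, then it would have vertices on both sides of $\gamma_c$. As at most three of its vertices lie on $\gamma_c$, at least three of its edges would join the sides. But only $cv$ and $cb'$ are available, by (i). The remaining edges are symmetric to these.

(iii) Let $zz'$ be as in (i), and suppose that it is also a guard of $K'$ and has at least three vertices in its link. By \eqref{eq:guard}, the link lies in $K\cap K'$. By (ii), it is $\{c,c',u\}$. So $z'\in K$, and $z'\notin K'$ by (ii) applied to $z'c$. The same argument for $K'$ shows that $z\in K'$ and that the triangle $cc'u$ is not crossed within $K'$. The guard crosses only the two diagonals, so $z$ lies on the same side of the triangle $vcc'$ as $e$. The vertex $u$ lies on the other side. Hence $zu$ crosses $cc'$, and both edges are in $K'$, a contradiction.
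\end{proof}

\subsection{Removing the copies of $K_7$}

\begin{theorem}\label{thm:general}
If $D$ is a drawing of a graph $G$ on $n\ge3$ vertices and $2\le t\le7$, then
\[
N_t(G)\le P_t(n)+\rho_t\nu(D)+\sigma_tN_7(G).
\]
\end{theorem}

\begin{proof}
We use induction on $N_7(G)$, the base case being Proposition~\ref{prop:free}. Let $K$ be a copy of $K_7$. We will delete some edges, including the spokes of a centre, which lie in no other $K_7$. The resulting graph has a separation of order two whose separator is an edge. We apply induction to its two parts and use Lemma~\ref{lem:split} and \eqref{eq:P}. It is then enough that the deletion lowers $\nu$ by some $j$ and destroys at most
\begin{equation}\label{eq:budget}
\rho_tj+\sigma_t+\tbinom2{t-2}
\end{equation}
copies of $K_t$.

Suppose that $K$ has type II. Delete all nine spokes. This destroys only cliques of $K$, namely $(9,28,34,21,7,1)$ of them. Each of the three pentagons holds a path of four crossing edges, which loses its three crossings and both its end edges. A chain containing $i$ of these paths therefore loses at least $3i$ crossings. If it is a cycle, it loses at least $\max\{5,4i\}\ge3i+2$. So $j\ge9$, and \eqref{eq:budget} is at least $(9,31,41,26,8,1)$.

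Suppose that $K$ has type I. First delete its guards. If only one diagonal has a guard, then its chain is a path. By Lemma~\ref{lem:K7}(i), we destroy at most $\alpha_t\le\rho_t$ copies, and we lower $\nu$ by at least $1$. If both have guards, we destroy at most $\binom4{t-2}+\binom3{t-2}=2\rho_t$ copies and lower $\nu$ by at least $2$. Indeed, a path loses at least two crossings and a cycle of length at least five loses four, while for a shorter cycle $\nu$ falls from at least $3$ to $1$. So we may assume that there are no guards.

Now delete the four spokes, and then $cb'$, $cv$ and $c'v$. By $\gamma_c$ and $\gamma_{c'}$, all the cliques destroyed lie in $K$. The spokes account for $(4,14,20,15,6,1)$ of them. The last three edges have complete links on $4,3,3$ vertices when they are deleted. The total is $(7,24,32,21,7,1)$, which equals \eqref{eq:budget} for $j=7$.

The cycle in the first pentagon loses all its crossings, lowering $\nu$ by at least $3$. The chain through the second pentagon loses three crossings, and two more if it is a cycle, since its edges $ab'$ and $ac'$ are deleted. The chain $\{e,f\}$ loses one. So $j\ge7$.
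\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}]
The lower bounds were proved in Section~\ref{sec:constr}. Since $\sigma_3,\sigma_4<0$ and $\nu\le2n-4$, Theorem~\ref{thm:general} gives the upper bounds in Theorem~\ref{thm:1}.

For the rest, take a drawing of $G$ and delete every edge that is a guard of two copies of $K_7$. Then, for each copy of type I in which only one diagonal still has a guard, delete that guard. No $K_7$ is destroyed. In the resulting drawing $D'$, let $k_0$ be the number of copies of type I without guards, and let $k_1$ be the number of other copies.

Charge the cliques destroyed by each deleted edge equally to the copies it guarded. Only the $k_0$ copies are charged. By Lemma~\ref{lem:K7}, each is charged at most $\alpha_t+\frac12\binom2{t-2}$ copies of $K_t$. The diagonals of each such copy form a chain with $\omega=2$ and $\nu=1$, so
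\begin{equation}\label{eq:nu}
\nu(D')\le2n-4-k_0 .
\end{equation}

We next show that
\begin{equation}\label{eq:count}
8k_0+9k_1\le2n-4 .
\end{equation}
In every pentagon of every $K_7$, choose four chords that form a path in their chain. For a copy of type I with guards, also choose the path formed by the two diagonals and the two guards. If one edge guards both diagonals, choose instead the resulting cycle of length three, which has $\omega\ge3$. By Lemma~\ref{lem:K7} and the choice of $D'$, all the chosen sets are disjoint. A chain containing $i$ of the chosen paths has at least $4i$ edges, so it has $\omega\ge3i$ by Lemma~\ref{lem:frames}(ii). Thus each of the $k_1$ copies accounts for $9$ in $\sum\omega(C)$, and each of the $k_0$ copies for $3+3+2$. Now \eqref{eq:count} follows from Lemma~\ref{lem:frames}(iv).

Applying Theorem~\ref{thm:general} to $D'$ and using \eqref{eq:nu}, we obtain
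\begin{equation}\label{eq:final}
N_t(G)\le P_t(n)+\rho_t(2n-4)+\sigma_tk_1+\Bigl(\sigma_t-\rho_t+\alpha_t+\tfrac12\tbinom2{t-2}\Bigr)k_0 .
\end{equation}
With \eqref{eq:count}, this gives
\begin{align*}
N_5(G)&\le5(n-2)+\tfrac72k_1+2k_0\le5(n-2)+\tfrac7{18}(2n-4)=\tfrac{52}9(n-2),\\
N_6(G)&\le(n-2)+\tfrac72k_1+3k_0\le(n-2)+\tfrac7{18}(2n-4)=\tfrac{16}9(n-2).
\end{align*}
Summing \eqref{eq:final} over $t$ and adding the $n+1$ smaller cliques bounds the total by
\[
32(n-2)+4k_1+2k_0\le32(n-2)+\tfrac49(2n-4)=\tfrac{296}9(n-2).
\]

Finally, \eqref{eq:count} gives $g_7(n)\le(n-2)/4$, and we must exclude equality. Suppose that $G$ has $k=(n-2)/4$ copies of $K_7$, with $n\ge3$ minimum. We may assume that every edge lies in a $K_7$. By \eqref{eq:count}, every copy has type I. Fix one, $K$.

Consider the closed curve formed by $cc'$ and the parts of $cv,ub,ub',vc'$ leading from $c$ through $u$ to $c'$. Call the side containing no vertex of $K$ its inside. At most two edges join the sides, so no $K_7$ has vertices on both. If there is a vertex inside, split $G$ along $\{u,c,c'\}$ into smaller graphs on $n_1$ and $n_2$ vertices. Minimality gives $4k\le(n_1-3)+(n_2-3)=n-3$, a contradiction.

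So there is no vertex inside. An edge entering the triangular face $ucc'$ of $K$ must then cross $cc'$ and end at $u$. It lies in another $K_7$, which has vertices on both sides of the triangle $vcc'$. By Lemma~\ref{lem:K7}(ii), that copy can join these sides only by the at most two edges crossing $cc'$, which is impossible. Hence $ucc'$ is facial. Stitching two copies of the drawing along it gives $2k\le g_7(2n-3)\le(2n-5)/4$, contradicting $k=(n-2)/4$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For planar and $1$-planar graphs, one construction maximises the cliques of all sizes $t\ge3$ up to additive constants. It was suggested in~\cite{GHMTZ} that for every $k$, maximising the largest $k$-planar cliques might similarly maximise triangles. This fails for $k=2$. Indeed, \eqref{eq:final} with $t=3$ gives
\[
N_3(G)+2N_7(G)\le10n-22 .
\]
So a graph with $10n-O(1)$ triangles has only $O(1)$ copies of $K_7$.

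The upper and lower bounds for triangles differ by $14$ when $n\equiv2\pmod6$.

\begin{question}
Is $g_3(n)=10n-36$ for all large $n\equiv2\pmod6$? What are the exact values of $g_3,\dots,g_6$ and $g$, and which graphs attain them?
\end{question}

Our method relies on the crossings forming paths and cycles, so counting cliques in $3$-planar graphs will need a different idea.

\end{document}
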